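\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cent}{\mathcal{C}_\theta}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\poly}{\operatorname{poly}}
\DontPrintSemicolon

\title{Kirchhoff Edge Centrality in Weighted Networks:\\ Faster Algorithms for High Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\theta$-Kirchhoff centrality of an edge is the Kirchhoff index of the network after the weight of that edge is multiplied by $\theta$. Li and Zhang showed how to $\eps$-approximate it for all $m$ edges in $\Ot(m\eps^{-4})$ time. We reduce this to $\Ot(m/\eps)$, for arbitrary weights and for all $\theta\in[0,1)$ at once. The same method estimates the effective resistances of all edges of any graph in $\Ot(m/\eps)$ time. That bound was known for expanders and was posed as an open problem for general graphs, where the dependence on the error was $\eps^{-3/2}$.

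We then ask whether the accuracy has to multiply $m$ at all. For polynomially bounded weights we give a second algorithm with running time $\Ot(m+\min\{n,1/\theta\}\,\eps^{-2})$, where $n$ is the number of vertices. For constant $\theta$ this is nearly linear even at $\eps=m^{-1/2}$. The Kirchhoff index itself can be estimated in $\Ot(m+\eps^{-2})$ time. Finally, we show that a combinatorial algorithm cannot remove the factor $\min\{n,1/\theta\}$ unless triangle detection has a truly subcubic combinatorial algorithm.
\end{abstract}

\section{Introduction}

A natural way to judge the importance of a link in a network is to weaken it and see how much the network suffers. Li and Zhang~\cite{LZ18} measured the damage by the Kirchhoff index~\cite{KR93}, the sum of the effective resistances between all pairs of vertices. The resulting \emph{$\theta$-Kirchhoff edge centrality} takes every path into account, and it separates edges that betweenness and spanning edge centrality treat as equal. Their main theorem is that all $m$ centralities can be approximated to relative error $\eps$ in $\Ot(m\eps^{-4})$ time.

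The dependence on $\eps$ matters for this measure. Weakening one edge usually changes the Kirchhoff index by a small fraction, so $\eps$ must be small before the estimates distinguish one edge from another. Random projections cost $\eps^{-2}$ Laplacian solves, and we aim to do substantially better than that.

In this paper we give two algorithms. The first needs only $\Ot(1/\eps)$ solves. The second moves almost all of its solves to small minors of the graph, so that the cost of accuracy is added to $m$ instead of multiplying it.

\subsection{Related Works}

Besides their main theorem, Li and Zhang~\cite{LZ18} approximated the \emph{increase} of the Kirchhoff index for every edge in $\Ot(m\theta^{-2}\eps^{-2})$ time. Angriman et al.~\cite{APGM20} later applied spanning tree sampling, with additive error guarantees, to these quantities. The Kirchhoff index alone can be estimated in $\Ot(m/\eps)$ time by Hutch++~\cite{MMMW21}, whose $O(1/\eps)$ matrix-vector products are essentially optimal for a black-box matrix. Henke et al.~\cite{HFKS26} apply multilevel Monte Carlo~\cite{Gil15} to the Kirchhoff index using multigrid hierarchies, and support the reduction in variance by heuristics and experiments. Our second algorithm is also a multilevel estimator, on a hierarchy for which we can prove variance bounds.

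The effective resistances of all edges can be estimated in time $\Ot(m\eps^{-2})$~\cite{SS11}, $\Ot(m+n\eps^{-2})$~\cite{DKP17}, $\Ot(n^2/\eps)$~\cite{JS18}, or $m^{1+o(1)}\eps^{-3/2}$~\cite{CGP18}. Better bounds are known for expanders~\cite{LS23,DKS23,YLLW25}. In particular, Dwaraknath, Karmarkar and Sidford~\cite{DKS23} obtained $\Ot(m/\eps)$ for expanders and stated the general case as an open problem. Li and Yang~\cite{LY26} recently gave an estimator for general graphs whose error is controlled in aggregate over the edges.

We build on several earlier ideas. From~\cite{DKS23} we take the plan of writing a resistance as an inner product of two vectors of small $\ell_1$ norm and then hashing them, as in~\cite{CM05}. There the vectors come from expansion. We construct them in every graph, from the localization theorem of Schild, Rao and Srivastava~\cite{SRS18} and an exchangeability argument in the spirit of~\cite{CLM15}. Localization has been used before to select weakly interacting edges, by Li and Schild~\cite{LS18} and by Liu, Peng and Yang~\cite{LPY25}. Li and Schild also shrink a graph according to a random spanning tree, which preserves the pseudoinverse in expectation; see also~\cite{BG19}. Our second algorithm follows them, but reveals the tree gradually through noise, as in a localization scheme~\cite{CE22}. Triangle detection was used as a source of hardness for resistances in~\cite{MNS18,DKS23}.

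\subsection{Our Results}

Let $\mathcal K(G)$ be the Kirchhoff index of $G$, and let $G\backslash_\theta e$ be $G$ with the weight of $e$ multiplied by $\theta$. Following~\cite{LZ18}, put
\[
\Cent(e)=\mathcal K(G\backslash_\theta e),\qquad \Cent^\Delta(e)=\mathcal K(G\backslash_\theta e)-\mathcal K(G).
\]
We allow $\theta=0$, in which case a bridge has infinite centrality. Throughout, $G$ is connected, has $n$ vertices and $m$ edges, and $0<\eps\le1/2$. The notation $\Ot$ hides factors polylogarithmic in $m/\eps$.

\begin{theorem}\label{thm:main}
For arbitrary positive weights, the algorithm \textsc{FastCent} runs in $\Ot(m/\eps)$ time. With high probability, its output gives an $\eps$-approximation of $\Cent(e)$ for every edge $e$ and every $\theta\in[0,1)$, in constant time per pair $(e,\theta)$.
\end{theorem}

We prove this in Section~\ref{sec:first}. The main tool, developed in Section~\ref{sec:gram}, also answers the question of~\cite{DKS23}.

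\begin{theorem}\label{thm:res}
For arbitrary positive weights and any set $\mathcal P$ of vertex pairs, $\eps$-approximations of the effective resistances of all pairs in $\mathcal P$ can be computed with high probability in $\Ot((m+|\mathcal P|)/\eps)$ time.
\end{theorem}

The bound one would most like is $\Ot(m+\poly(1/\eps))$. The next theorem, proved in Section~\ref{sec:second}, attains it whenever $\theta\ge\eps^{O(1)}$.

\begin{theorem}\label{thm:add}
Suppose the weights lie in $[1,U]$. Let $\theta\in[0,1)$ and $q=\min\{n,1/\theta\}$. With high probability one can $\eps$-approximate $\Cent(e)$ for all edges in $\Ot(m+q\eps^{-2})$ time, and $\mathcal K(G)$ in $\Ot(m+\eps^{-2})$ time. Here $\Ot$ also hides powers of $\log U$.
\end{theorem}

For $\eps\ge\sqrt{q/m}$ the running time is $\Ot(m)$, which is optimal up to logarithmic factors. For very small $\theta$, the following reduction, proved in Section~\ref{sec:hard}, is an obstacle to the ideal bound.

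\begin{theorem}\label{thm:hard}
There is a constant $c>0$ with the following property. Let $k$ be sufficiently large and $s\ge k^{10}$. Given $s$ simple graphs on $k$ vertices each, one can build in linear time a graph $G$ with $n,m=\Theta(sk^2)$ and polynomially bounded weights. For any $\theta\le1/n$, from $ck^{-6}$-approximations of all $\Cent(e)$ in $G$ one can compute, with high probability and in $\Ot(m)$ time, the number of triangles at every vertex of every input graph.
\end{theorem}

It follows that a combinatorial algorithm with running time $\Ot(m\eps^{-a}+q^{b}\poly(1/\eps))$, where $a<1/6$ and $b<1$, would refute the combinatorial Boolean matrix multiplication conjecture. In this conditional sense the linear dependence on $q$ in Theorem~\ref{thm:add} is optimal. We do not determine the best exponent of $\eps$.

\subsection{Comparison With Other Algorithms}

Table~\ref{tab} lists the bounds for general graphs. We have not optimized logarithmic factors, and ours are larger than those of~\cite{LZ18}. The bound for $\Cent^\Delta$ needs only standard projections; we record it because we use it as a subroutine.

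\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Quantity & Earlier work & This paper\\ \hline
$\Cent(e)$, all edges & $m\eps^{-4}$~\cite{LZ18} & $\min\{m/\eps,\ m+q\eps^{-2}\}$\\
$\Cent^\Delta(e)$, all edges & $m\theta^{-2}\eps^{-2}$~\cite{LZ18} & $m\eps^{-2}$\\
$\mathcal K(G)$ & $m/\eps$~\cite{MMMW21} & $m+\eps^{-2}$\\
Resistances of all edges & $m^{1+o(1)}\eps^{-3/2}$~\cite{CGP18} & $m/\eps$\\ \hline
\end{tabular}
\caption{Running times for polynomially bounded weights, without logarithmic factors.}\label{tab}
\end{table}

\subsection{Organization}

Section~\ref{sec:back} fixes notation and states the results we cite. Section~\ref{sec:gram} shows how to estimate the diagonal of a localized Gram matrix. Sections~\ref{sec:first} and~\ref{sec:second} present the two centrality algorithms, and Section~\ref{sec:hard} the reduction. Section~\ref{sec:conc} lists open questions. The main text treats Laplacian solves as exact, and Appendix~\ref{app} accounts for their errors.

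\section{Background and the Problem}\label{sec:back}

\subsection{Approximations and Sketches}

We call $\hat a$ an \emph{$\eps$-approximation} of $a\ge0$ if $e^{-\eps}a\le\hat a\le e^{\eps}a$. The bound $|\hat a-a|\le\eps a/2$ implies this. A \emph{$2$-estimate} of $a$ is a number in $[a,2a]$. Running times are expected numbers of arithmetic operations. High probability means $1-m^{-c}$ for any fixed $c$.

\begin{lemma}[Norm sketches; see~\cite{Ind06}]\label{lem:sketch}
Let $v_1,v_2,\dots$ be $\poly(m)$ fixed vectors. With high probability, their inner products with $O(\eps^{-2}\log m)$ independent standard Gaussian vectors give $\eps$-approximations of all $\|v_i\|_2^2$, by averaging squares. With vectors of independent standard Cauchy entries, the medians of the absolute values give $\eps$-approximations of all $\|v_i\|_1$.
\end{lemma}

\subsection{Graphs, Laplacians, and Circulations}

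Graphs may have loops and parallel edges. Let $B$ be the signed edge-vertex incidence matrix, with rows $b_e^\top$. Let $W$ be the diagonal matrix of weights $w_e$, and $R=W^{-1}$ that of resistances $r_e$. The Laplacian is $L=B^\top WB$. The effective resistance between $u$ and $v$ is $\Res(u,v)=(\one_u-\one_v)^\top L^\dagger(\one_u-\one_v)$. Define
\[
\Pi=W^{1/2}BL^\dagger B^\top W^{1/2},\qquad Y=W^{1/2}(I-\Pi)W^{1/2}.
\]
The matrix $\Pi$ is an orthogonal projection. Its diagonal entries $\tau_e$ are the leverage scores, and they sum to $n-1$. The matrix $I-\Pi$ projects onto $R^{1/2}\ker B^\top$. Hence, if the columns of $C$ are a basis of the space $\ker B^\top$ of circulations, then
\begin{equation}\label{eq:Y}
Y=C(C^\top RC)^{-1}C^\top,\qquad Y=YRY.
\end{equation}
Write $Y_e=Y_{ee}=w_e-w_e^2b_e^\top L^\dagger b_e$. This is $0$ for a bridge. For any other edge $e=uv$ it equals $1/(r_e+\Res^{G-e}(u,v))$.

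\begin{lemma}[Solver~\cite{CKM14}]\label{lem:solver}
Given $b\perp\one$ and $\delta\in(0,1/2)$, one can compute with high probability a vector $\tilde x$ with $\|\tilde x-L^\dagger b\|_L\le\delta\|L^\dagger b\|_L$, in time $m\log(1/\delta)\log^{O(1)}m$.
\end{lemma}

\begin{lemma}[Localization~\cite{SRS18}]\label{lem:loc}
In every weighted graph on $n$ vertices, the entrywise absolute value of $\Pi$ has spectral norm $O(\log^2n)$.
\end{lemma}

Loops give zero rows of $\Pi$, and merging parallel edges does not change this norm, so the lemma covers multigraphs. We fix $\Lambda=O(\log^2n)$ such that, in every graph on at most $n+1$ vertices and for every edge set $A$,
\begin{equation}\label{eq:loc}
\sum_{e,f\in A}|\Pi_{ef}|\le(\Lambda-1)|A|.
\end{equation}

A \emph{random spanning tree} is drawn with probability proportional to the product of its weights. By Kirchhoff's theorem it contains $e$ with probability $\tau_e$.

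\begin{lemma}[Tree sampling~\cite{ALO21}]\label{lem:tree}
A random spanning tree can be sampled, up to total variation distance $0.01$, in $O(m\log^2m)$ time.
\end{lemma}

\subsection{Kirchhoff Edge Centrality}

The Kirchhoff index is the sum of $\Res(u,v)$ over unordered pairs. It equals $nT$, where $T=\Tr(L^\dagger)$. Put
\[
x_e=w_eL^\dagger b_e,\qquad N_e=\|x_e\|^2,\qquad D_e=\theta w_e+(1-\theta)Y_e.
\]
As in~\cite{LZ18}, the Sherman--Morrison formula gives
\begin{equation}\label{eq:cent}
\Cent(e)=n(T+\Delta_e),\qquad \Cent^\Delta(e)=n\Delta_e,\qquad\text{where }\Delta_e=\frac{(1-\theta)N_e}{D_e}.
\end{equation}
A bridge that cuts off $a$ vertices has $Y_e=0$ and $N_e=a(n-a)/n$. One depth-first search finds these values for all bridges, so only the other edges need estimates.

\begin{problem}\label{prob}
Given $G$, $\theta$ and $\eps$, estimate $T+\Delta_e$ to relative error $\eps$ for every edge $e$ that is not a bridge.
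\end{problem}

\section{Localized Gram Matrices and Their Factorizations}\label{sec:gram}

\subsection{Preliminaries}

\begin{definition}
A \emph{Gram system} consists of a positive definite matrix $K$ and vectors $(u_e)_{e\in S}$ with $u_e^\top K^{-1}u_e\le1$. For $A\subseteq S$ define
\[
K_A=K+\sum_{e\in A}u_eu_e^\top,\qquad M^A_{ef}=u_e^\top K_A^{-1}u_f\quad(e,f\in S),\qquad M=M^\emptyset.
\]
The system is \emph{localized} if $\sum_{e,f\in A}|M^A_{ef}|\le\Lambda|A|$ for every $A\subseteq S$.
\end{definition}

The definition is inherited by subsets of $S$. It does not say that the rows of $M$ have small $\ell_1$ norm: if all $u_e$ are equal, then $M$ can be the all-ones matrix.

We use two identities. Let $I_A$ be the diagonal indicator matrix of $A$. For $A\subseteq A'$, the resolvent identity $K_A^{-1}-K_{A'}^{-1}=K_A^{-1}(K_{A'}-K_A)K_{A'}^{-1}$ gives
\begin{equation}\label{eq:resolvent}
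M^A-M^{A'}=M^A\,I_{A'\setminus A}\,M^{A'}.
\end{equation}
For $e\notin A$, it follows that $M^{A\cup\{e\}}_{ef}=M^A_{ef}/(1+M^A_{ee})$, where $0\le M^A_{ee}\le1$. Using this at most twice, we get, for every $A$ and all $e\ne f$,
\begin{equation}\label{eq:four}
|M^A_{ef}|\le4\,\bigl|M^{A\cup\{e,f\}}_{ef}\bigr|.
\end{equation}

\subsection{A Factorization With Small $\ell_1$ Norms}

Let $s=|S|$ and $J=\lceil\log_2(s+1)\rceil$. Order $S$ uniformly at random. Let $A_j$ consist of the first $\min\{2^j-1,s\}$ elements, so that $A_0=\emptyset$ and $A_J=S$. Let $S_j=A_{j+1}\setminus A_j$. Define two $2s\times s$ matrices
\begin{equation}\label{eq:PQ}
P=\begin{pmatrix}\sum_{j<J}I_{S_j}M^{A_j}\\ I\end{pmatrix},\qquad
Q=\begin{pmatrix}\sum_{j<J}I_{S_j}M^{A_{j+1}}\\ M^S\end{pmatrix},
\end{equation}
with columns $P_e$ and $Q_e$.

\begin{lemma}\label{lem:factor}
We have $M=P^\top Q$. If the system is localized, then
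\[
\E\sum_{e\in S}\bigl(\|P_e\|_1+\|Q_e\|_1\bigr)\le20\Lambda Js.
\]
\end{lemma}

\begin{proof}
The sets $S_j$ are disjoint, so~\eqref{eq:resolvent} gives
\[
P^\top Q=\sum_{j<J}M^{A_j}I_{S_j}M^{A_{j+1}}+M^S=\sum_{j<J}\bigl(M^{A_j}-M^{A_{j+1}}\bigr)+M^S=M.
\]

Fix two distinct positions in the order, the second of them in block $S_j$. Let $e$ and $f$ be the random elements at these positions. Let $A$ be $A_j$ or $A_{j+1}$, and put $A'=A\cup\{e,f\}$. The size $a$ of $A'$ is determined by the positions. Since $A'$ contains $A_j\cup\{f\}$, we have $a\ge\max\{2,2^j\}$, and so $a-1\ge2^{j-1}$. Given the set $A'$, the pair $(e,f)$ is a uniformly random ordered pair of distinct elements of $A'$. By~\eqref{eq:four} and localization,
\[
\E|M^A_{ef}|\le4\,\E|M^{A'}_{ef}|\le\frac{4\Lambda a}{a(a-1)}\le8\Lambda2^{-j}.
\]
Block $S_j$ has at most $2^j$ positions, and the entry with $f=e$ is at most $1$. So the upper halves of $P_e$ and $Q_e$ each have expected $\ell_1$ norm at most $8\Lambda J+1$. The lower halves contribute $s$ and at most $\Lambda s$ in total. The sum is at most $(16\Lambda J+3+\Lambda)s\le20\Lambda Js$.
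\end{proof}

\subsection{Estimating the Diagonal}

Lemma~\ref{lem:factor} controls only the average column. Algorithm~\ref{alg:diag} finds the columns that are short, handles them by hashing, and repeats on the others.

\begin{lemma}\label{lem:diag}
Given a localized Gram system with $s\le\poly(m)$, \textsc{DiagEst} estimates every $M_{ee}$ to additive error $\eps$ with high probability. It uses $O(\Lambda^2\eps^{-1}\log^5m)$ products of matrices $M^A$ with vectors, and $\Ot(s/\eps)$ further operations.
\end{lemma}

\begin{algorithm}[h]
\caption{$\textsc{DiagEst}(K,(u_e)_{e\in S},\eps)$}\label{alg:diag}
\While{$S\ne\emptyset$}{
Draw a random order of $S$, which defines $P$ and $Q$ by~\eqref{eq:PQ}. Set $\beta=20\Lambda J$ and $k=\lceil16\beta^2/\eps\rceil$.\;
Compute $2$-estimates of all $\|P_e\|_1+\|Q_e\|_1$ by Cauchy sketches. Let $S'$ be the set of $e$ whose estimate is at most $4\beta$.\;
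\For{$O(\log m)$ independent trials}{
Let $\Xi$ be a $k\times2s$ zero-one matrix with a single $1$ in each column, in an independent uniformly random row.\;
Compute $\Xi P$ and $\Xi Q$, and record $\langle\Xi P_e,\Xi Q_e\rangle$ for each $e\in S'$.\;
}
Output the median of the recorded values for each $e\in S'$, and replace $S$ by $S\setminus S'$.\;
}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
With high probability all Cauchy sketches are correct. Then each $e\in S'$ has $\|P_e\|_1\|Q_e\|_1\le4\beta^2$. Two distinct coordinates are hashed to the same row with probability $1/k$, and $\langle P_e,Q_e\rangle=M_{ee}$. Therefore
\[
\E\,\bigl|\langle\Xi P_e,\Xi Q_e\rangle-M_{ee}\bigr|\le\frac{\|P_e\|_1\|Q_e\|_1}{k}\le\frac\eps4.
\]
Each trial has error at most $\eps$ with probability at least $3/4$, so the median does with high probability.

An element stays in $S$ only if $\|P_e\|_1+\|Q_e\|_1>2\beta$. By Lemma~\ref{lem:factor} and Markov's inequality, at most half of the elements stay in expectation. So there are $O(\log m)$ iterations with high probability. A Cauchy sketch, or one row of $\Xi P$ or $\Xi Q$, is a product of $P^\top$ or $Q^\top$ with a vector. This takes at most $J+1$ products with matrices $M^A$. As $k=O(\Lambda^2\eps^{-1}\log^2m)$, the stated bounds follow.
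\end{proof}

\subsection{Two Localized Systems}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
For a pair $e=(u,v)\in\mathcal P$ with $u\ne v$, write $b_e=\one_u-\one_v$. Since $\Res(u,v)=\|W^{1/2}BL^\dagger b_e\|^2$, Gaussian sketches give $2$-estimates $\rho_e$ of all these resistances in $\Ot(m+|\mathcal P|)$ time~\cite{SS11}.

Let $K$ be $L$ restricted to $\one^\perp$, and let $u_e=b_e/\sqrt{\rho_e}$. Then $M_{ee}=\Res(u,v)/\rho_e\in[1/2,1]$. The matrix $K_A$ is the Laplacian of $G$ with an extra edge of weight $1/\rho_e$ for each $e\in A$. So a product with $M^A$ costs one solve in a graph with at most $m+|\mathcal P|$ edges. The $A\times A$ block of $M^A$ is a principal submatrix of the matrix $\Pi$ of that graph, so the system is localized by~\eqref{eq:loc}. Apply Lemma~\ref{lem:diag} with error $\eps/4$ and multiply the results by $\rho_e$.
\end{proof}

For centrality we need $Y_e=w_e(1-\tau_e)$, which cannot be read off from an approximation of $\tau_e$ when $\tau_e$ is close to $1$. We use the dual system, in which resistors are added in series.

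\begin{lemma}\label{lem:Y}
For arbitrary weights, one can compute $\hat Y_e$ with $|\hat Y_e-Y_e|\le\eps Y_e$ for all edges, with high probability, in $\Ot(m/\eps)$ time.
\end{lemma}

\begin{proof}
Let $S$ be the set of edges that are not bridges. By~\eqref{eq:Y}, $Y_e=\|R^{1/2}Y\one_e\|^2$. A product with $Y$ costs one solve, so Gaussian sketches give numbers $\rho_e$ with $\rho_eY_e\in[1/2,1]$ for all $e\in S$, in $\Ot(m)$ time.

Let $K=C^\top RC$ and $u_e=\sqrt{\rho_e}\,C^\top\one_e$. Then $M_{ee}=\rho_eY_e$. Let $G'$ be $G$ with $r_e$ replaced by $r'_e=r_e+\rho_e$ for each $e\in A$, and mark its matrices with a prime. Then $K_A=C^\top R'C$, so $M^A_{ef}=\sqrt{\rho_e\rho_f}\,Y'_{ef}$ by~\eqref{eq:Y}. Thus a product with $M^A$ costs one solve in $G'$, and $C$ is never formed. For $e,f\in A$,
\[
|M^A_{ef}|\le\sqrt{r'_er'_f}\,|Y'_{ef}|=|(I-\Pi')_{ef}|.
\]
By~\eqref{eq:loc} the system is localized. Apply Lemma~\ref{lem:diag} with error $\eps/2$ and divide the results by $\rho_e$.
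\end{proof}

\section{Algorithm for Approximating $\Cent(e)$ in $\Ot(m/\eps)$ Time}\label{sec:first}

By~\eqref{eq:cent} and Lemma~\ref{lem:Y}, it remains to estimate $T$ and the numerators $N_e$.

\subsection{Estimating the Trace}

The following lemma also follows from Hutch++~\cite{MMMW21}. We derive it from Theorem~\ref{thm:res}.

\begin{lemma}\label{lem:T}
One can compute $\hat T$ with $|\hat T-T|\le\eps T$, with high probability, in $\Ot(m/\eps)$ time.
\end{lemma}

\begin{proof}
For every vertex $u$,
\begin{equation}\label{eq:root}
\sum_v\Res(u,v)=T+nL^\dagger_{uu}.
\end{equation}
At least half of the vertices have $L^\dagger_{uu}\le2T/n$. Compute $L^\dagger_{uu}$ for $O(\log m)$ random vertices, with one solve each, and keep the vertex $u$ with the smallest value. With high probability the sum in~\eqref{eq:root} is then at most $3T$. Estimate its terms to relative error $\eps/3$ by Theorem~\ref{thm:res}, and subtract $nL^\dagger_{uu}$.
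\end{proof}

\subsection{Turning the Numerator Into a Derivative}

For $\lambda>0$, let $G_\lambda$ be $G$ with a new vertex joined to every old vertex by an edge of weight $\lambda$. Let $Y_e(\lambda)$ be the value of $Y_e$ in $G_\lambda$. Grounding the new vertex shows that $Y_e(\lambda)=w_e-w_e^2b_e^\top(L+\lambda I)^{-1}b_e$.

Write $x_e=\sum_ic_iv_i$, where the $v_i$ are orthonormal eigenvectors of $L$ with eigenvalues $\mu_i>0$. Note that $\mu_i\ge1/T$. Since $w_eb_e=Lx_e$,
\begin{equation}\label{eq:phi}
\phi_e(\lambda):=\frac{Y_e(\lambda)-Y_e}{\lambda}=\frac1\lambda\sum_ic_i^2\Bigl(\mu_i-\frac{\mu_i^2}{\mu_i+\lambda}\Bigr)=\sum_i\frac{c_i^2}{1+\lambda/\mu_i}.
\end{equation}
So $\phi_e(\lambda)\le N_e$, with equality in the limit $\lambda\to0$. A single difference quotient would lose a power of $\eps$, so we extrapolate from several.

\begin{lemma}\label{lem:extra}
Let $h>0$ and let $d\ge1$ be an integer. For $l=1,\dots,d$ put $\lambda_l=hl^2/d^2$ and $\alpha_l=2(-1)^{l-1}\binom{2d}{d+l}/\binom{2d}{d}$. Then $|\alpha_l|\le2$, and for every $\mu\ge h$,
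\[
\Bigl|1-\sum_{l=1}^d\frac{\alpha_l}{1+\lambda_l/\mu}\Bigr|\le2^{-d}.
\]
\end{lemma}

\begin{proof}
The bound on $|\alpha_l|$ is clear. A direct computation gives $\alpha_l=\prod_{j\ne l}j^2/(j^2-l^2)$, the Lagrange weight for evaluation at $0$. So the sum is $\pi(0)$, where $\pi$ is the polynomial of degree less than $d$ that interpolates $1/(1+\lambda/\mu)$ at the nodes $\lambda_l$. The polynomial $1-(1+\lambda/\mu)\pi(\lambda)$ has degree at most $d$, vanishes at the nodes, and equals $1$ at $-\mu$. Hence it is $\prod_l(\lambda_l-\lambda)/(\lambda_l+\mu)$. At $\lambda=0$ each factor lies in $[0,1/2]$.
\end{proof}

\subsection{Approximating $\Cent(e)$}

\begin{algorithm}[h]
\caption{$\textsc{FastCent}(G,\eps)$}
Set $\eps_0=\eps/10$, $d=\lceil\log_2(2/\eps_0)\rceil$ and $\eta=\eps_0/(28d^2)$.\;
Compute $\hat T$ with relative error $\eps_0$ by Lemma~\ref{lem:T}. Put $h=3/(4\hat T)$, and define $\lambda_l,\alpha_l$ as in Lemma~\ref{lem:extra}.\;
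Apply Lemma~\ref{lem:Y} with error $\eta$ to $G,G_{\lambda_1},\dots,G_{\lambda_d}$, obtaining $\hat Y_e$ and $\hat Y_e(\lambda_l)$.\;
For each edge put $\hat N_e=\sum_l\alpha_l\bigl(\hat Y_e(\lambda_l)-\hat Y_e\bigr)/\lambda_l$. For bridges use the exact values instead.\;
Answer a query $(e,\theta)$ by $n\bigl(\hat T+(1-\theta)\hat N_e/\hat D_e\bigr)$, where $\hat D_e=\theta w_e+(1-\theta)\hat Y_e$.\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm calls Lemma~\ref{lem:Y} on $d+1$ graphs with at most $m+n$ edges, so it runs in $\Ot(m/\eps)$ time.

We have $1/(2T)\le h\le1/T\le\mu_i$. By~\eqref{eq:phi} and Lemma~\ref{lem:extra},
\[
\Bigl|N_e-\sum_l\alpha_l\phi_e(\lambda_l)\Bigr|\le2^{-d}N_e\le\frac{\eps_0}{2}N_e.
\]
Since $Y_e(\lambda)\le Y_e+\lambda N_e$ and $\sum_l1/\lambda_l\le(\pi^2/6)\,d^2/h$, the errors in the estimates of $Y$ change this sum by at most
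\[
\sum_l2\eta\Bigl(\frac{2Y_e}{\lambda_l}+N_e\Bigr)\le\eta\,(14d^2\,TY_e+2dN_e)\le\frac{\eps_0}{2}(TY_e+N_e).
\]
Hence $|\hat N_e-N_e|\le\eps_0(N_e+TY_e)$.

This is not a relative error bound on $N_e$, but it is enough. For every $\theta$ we have $(1-\theta)Y_e\le D_e$, so
\[
\bigl|(1-\theta)\hat N_e/D_e-\Delta_e\bigr|\le\eps_0(\Delta_e+T).
\]
Also $|\hat D_e-D_e|\le\eps_0D_e$. The total error in $T+\Delta_e$ is therefore at most
\[
\eps_0T+\frac{\eps_0(\Delta_e+T)+\eps_0\Delta_e}{1-\eps_0}\le3\eps_0(T+\Delta_e).\qedhere
\]
\end{proof}

\section{Algorithm for Approximating $\Cent(e)$ in $\Ot(m+q\eps^{-2})$ Time}\label{sec:second}

In this section the weights lie in $[1,U]$, and $\Ot$ also hides powers of $\log U$. Only a few edges can have $\Delta_e$ comparable to $T$, and the following lemma handles any small set of edges.

\begin{lemma}\label{lem:few}
Let $S$ be a set of edges containing no bridge, let $p\ge\max\{1,|S|\}$ be an integer, and let $0<\eta\le1/2$. In $\Ot(m+p\eta^{-2})$ time one can compute estimates that, with high probability, satisfy
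\[
|\hat T-T|\le\eta T,\qquad|\hat Y_e-Y_e|\le\eta Y_e,\qquad|\hat N_e-N_e|\le\eta\,(N_e+TY_e/p)\qquad(e\in S).
\]
Here the hidden factors are polylogarithmic in $\nu=2mUp/\eta$.
\end{lemma}

To prove it we build a sequence of shrinking minors and estimate the differences between consecutive ones. We begin by computing $2$-estimates $\bar T$ of $T$ and $\bar Y_e$ of $Y_e$, using Lemmas~\ref{lem:T} and~\ref{lem:Y}. Note that $1/\nu\le T\le n^2$, and $Y_e\ge1/n$ for $e\in S$.

\subsection{Reweighted Minors}

Let $H$ be a connected graph obtained from $G$ by reweighting, contracting and deleting edges outside $S$. We keep loops and parallel edges. Let $\Sigma_H$ map a vector on the vertex set $V$ of $G$ to a vector on $V(H)$, by subtracting its mean and then adding up the coordinates of merged vertices. Define
\[
\Gamma_H=\Sigma_H^\top L_H^\dagger\Sigma_H,\qquad T(H)=\Tr\Gamma_H,\qquad x_e(H)=w_e\Gamma_Hb_e,\qquad Y_e(H)=w_e-w_e^2b_e^\top\Gamma_Hb_e.
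\]
The last number is the value of $Y_e$ in the graph $H$. For $H=G$ we recover $L^\dagger$, $T$, $x_e$ and $Y_e$.

Let $f$ be an edge of $H$ with current weight $w_f$ and leverage score $\tau$, and put $y_f=\sqrt{w_f}\,\Gamma_Hb_f$. By Sherman--Morrison, multiplying $w_f$ by $1+t$ changes $\Gamma_H$ by
\begin{equation}\label{eq:rankone}
-\frac{t}{1+t\tau}\,y_fy_f^\top.
\end{equation}
Deletion is the case $t=-1$, and contraction is the limit $t\to\infty$.

We follow all quantities of interest through one matrix. Let $X$ have a column $\one_v/\sqrt{\bar T}$ for each $v\in V$, and a column $w_eb_e/\sqrt{p\bar Y_e}$ for each $e\in S$. Let $F=E(H)\setminus S$, and put
\[
M(H)=X^\top\Gamma_HX,\qquad a_f=X^\top y_f,\qquad\Phi(H)=\frac{T(H)}{\bar T}+\frac1p\sum_{e\in S}\frac{Y_e(H)}{\bar Y_e}.
\]
Then $\Phi(G)\le2$. We have $\sum_{f\in E(H)}y_fy_f^\top=\Gamma_H$. For $e\in S$ and $f\in F$ we have $w_eb_e^\top y_f=-Y_{ef}(H)/\sqrt{w_f}$. Together with $Y=YRY$, these facts give
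\begin{equation}\label{eq:sums}
\sum_{f\in F}\sum_{v\in V}a_f(v)^2\le\frac{T(H)}{\bar T},\qquad\sum_{f\in F}a_f(e)^2\le\frac{Y_e(H)}{p\bar Y_e},\qquad\sum_{f\in F}\|a_f\|^2\le\Phi(H).
\end{equation}

Computations with $H$ do not need time $n$. For a standard Gaussian $g\in\mathbb R^V$, the sums of $g$ over the merged classes are independent Gaussians whose variances are the class sizes. So $\Sigma_Hg$ can be sampled in $O(|V(H)|)$ time. One solve in $H$ then gives $g^\top\Gamma_Hg$ and all $b_f^\top\Gamma_Hg$. In particular, Lemma~\ref{lem:sketch} gives $2$-estimates of all $\|a_f\|^2$, and of all row sums $\sum_{f'\in F}|\Pi_{ff'}|$ in $H$, in $\Ot(|E(H)|)$ time.

\subsection{Shrinking the Graph}

Put $\kappa=1/(32\Lambda)$ and $t_{\max}=\lceil c_0\kappa^{-2}\ln\nu\rceil$, where $c_0$ is a large constant. Algorithm~\ref{alg:shrink} draws one random spanning tree and reveals it slowly. In the analysis we assume that the tree is an exact sample, which costs $0.01$ in probability by Lemma~\ref{lem:tree}.

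\begin{algorithm}[h]
\caption{$\textsc{Shrink}(G,S,p)$}\label{alg:shrink}
Sample a random spanning tree $\Tree$ of $G$, and put $H_0=G$.\;
\For{$j=0,1,\dots$, as long as $F=E(H_j)\setminus S$ has $k_j>p$ edges}{
Compute $2$-estimates of $\|a_f\|^2$ and of $\sum_{f'\in F}|\Pi_{ff'}|$ in $H_j$, for all $f\in F$. Let $Z$ be the set of edges that are among the $\lceil3k_j/4\rceil$ smallest in both lists.\label{line:select}\;
For each $f\in Z$ draw an independent sign $\xi_f$, with mean $\kappa$ if $f\in\Tree$ and mean $0$ otherwise. Multiply the weight of $f$ by $1+\kappa\xi_f$. Call the result $H_j'$.\label{line:soft}\;
For each edge that has now been reweighted $t_{\max}$ times, contract it if it lies in $\Tree$ and delete it otherwise. Call the result $H_{j+1}$.\label{line:hard}\;
}
\end{algorithm}

Always $|Z|\ge k_j/2$. The number of reweightings still due to the edges of $F$ is at most $t_{\max}k_j$, so each round reduces it by at least a fraction $1/(2t_{\max})$. Hence there are at most $J=\lceil2t_{\max}\ln(mt_{\max})\rceil+1=\Ot(1)$ rounds, and the algorithm takes $\Ot(m)$ time.

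We regard lines~\ref{line:soft} and~\ref{line:hard} as processing one edge at a time. The \emph{history} records the sketches, signs, contractions and deletions so far, but not $\Tree$.

\begin{lemma}\label{lem:mart}
With respect to the history, each reweighting changes $\Gamma_H$ by a matrix of mean zero. Over the whole run, $T(H)$ and $\Phi(H)$ are nonnegative supermartingales, and each $Y_e(H)$ is a nonnegative martingale.
\end{lemma}

\begin{proof}
Given $\Tree$, the likelihood of a sign $\xi_f$ is $(1+\kappa\xi_f)/2$ if $f\in\Tree$, and $1/2$ otherwise. By Bayes' rule and induction, $\Tree\cap E(H)$ is therefore a random spanning tree of the current graph $H$, given the history. So the next sign $\xi_f$ takes the value $\xi$ with probability $(1+\kappa\xi\tau)/2$. The coefficient in~\eqref{eq:rankone} has mean
\[
\sum_{\xi=\pm1}\frac{1+\kappa\xi\tau}{2}\cdot\frac{\kappa\xi}{1+\kappa\xi\tau}=0.
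\]

Now consider line~\ref{line:hard}. If $0<\tau<1$, then $\Gamma_H$ loses $y_fy_f^\top/\tau$ with probability $\tau$, and gains $y_fy_f^\top/(1-\tau)$ otherwise. The mean is again zero. If $\tau=0$, then $f$ is a loop and nothing changes. If $\tau=1$, then $f$ is a bridge of $H$ and $\Gamma_H$ loses $y_fy_f^\top$. In that case $y_f$ is constant on each side of $f$, so $b_e^\top y_f=0$ and $Y_e(H)$ is unchanged for every $e\in S$.
\end{proof}

\begin{lemma}\label{lem:round}
Condition on the history up to the choice of $Z$ in round $j$, and suppose that the estimates in line~\ref{line:select} are correct. Then, for every $c\in V\cup S$,
\[
\E\,\bigl\|\bigl(M(H_j')-M(H_j)\bigr)\one_c\bigr\|^2\le\frac{256\,\Phi(H_j)}{k_j}\sum_{f\in F}a_f(c)^2,
\]
where the vectors $a_f$ are those of $H_j$.
\end{lemma}

\begin{proof}
The $\lceil3k_j/4\rceil$-th smallest of $k_j$ nonnegative numbers is at most four times their mean. So~\eqref{eq:sums} and~\eqref{eq:loc} show that every $f\in Z$ satisfies
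\[
\|a_f\|^2\le16\,\Phi(H_j)/k_j,\qquad\sum_{f'\in Z}|\Pi_{ff'}|\le16\Lambda.
\]
Let $A=(\kappa|\Pi_{ff'}|)_{f,f'\in Z}$. This matrix is symmetric and nonnegative, with row sums at most $1/2$. Thus $(I-A)^{-1}$ is nonnegative and has norm at most $2$ on both $\ell_\infty$ and $\ell_2$.

Let $H^*$ be any graph that occurs during line~\ref{line:soft}. Its weights are $w_f(1+t_f)$, where $w_f$ is the weight in $H_j$, $|t_f|\le\kappa$, and $t$ is supported on $Z$. Put $a_f^*=\sqrt{w_f}\,X^\top\Gamma_{H^*}b_f$. The resolvent identity gives
\[
a_f^*=a_f-\sum_{f'\in Z}t_{f'}\Pi_{ff'}\,a^*_{f'}.
\]
Taking norms, or absolute values of coordinate $c$, we obtain two entrywise inequalities between vectors indexed by $Z$:
\[
\bigl(\|a_f^*\|\bigr)_f\le(I-A)^{-1}\bigl(\|a_f\|\bigr)_f,\qquad\bigl(|a_f^*(c)|\bigr)_f\le(I-A)^{-1}\bigl(|a_f(c)|\bigr)_f=:\bar u.
\]
Hence $\|a_f^*\|^2\le64\,\Phi(H_j)/k_j$. The vector $\bar u$ does not depend on $H^*$, and $\|\bar u\|^2\le4\sum_fa_f(c)^2$.

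By~\eqref{eq:rankone}, reweighting $f$ changes $M\one_c$ by $a_f^*(c)\,a_f^*$ times a scalar of absolute value at most $1$. Here $H^*$ is the graph just before that step. These changes are martingale differences by Lemma~\ref{lem:mart}, so their mean squares add. The total is at most $64\,\Phi(H_j)\|\bar u\|^2/k_j$.
\end{proof}

\begin{lemma}\label{lem:retire}
Fix a constant $c_1$, and let $c_0$ be large enough. With probability at least $0.99$, every contraction or deletion made while $T(H)\le100\,T$ changes $\Gamma_H$ by at most $\nu^{-c_1}$ in Frobenius norm.
\end{lemma}

\begin{proof}
Given $\Tree$, we may draw the $t_{\max}$ signs of each edge in advance. The variable $\ln(1+\kappa\xi_f)$ has absolute value at most $2\kappa$. Its mean is $\frac12\ln(1-\kappa^2)\le-\kappa^2/2$ if $f\notin\Tree$. If $f\in\Tree$, its mean is
\[
\tfrac12\bigl[(1+\kappa)\ln(1+\kappa)+(1-\kappa)\ln(1-\kappa)\bigr]\ge\kappa^2/2.
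\]
By Hoeffding's inequality, except with probability $m\exp(-t_{\max}\kappa^2/128)$, every contracted edge has weight at least $\nu^{c_0/4}$ and every deleted edge has weight at most $U\nu^{-c_0/4}$.

Let $\rho=b_f^\top\Gamma_Hb_f\le1/w_f$. By the maximum principle, the entries of $\Gamma_Hb_f$ lie in an interval of length $\rho$, and they sum to zero. So a contraction changes $\Gamma_H$ by a matrix of norm $\|\Gamma_Hb_f\|^2/\rho\le n/w_f$. A deletion changes it by a matrix of norm
\[
\frac{w_f\|\Gamma_Hb_f\|^2}{1-w_f\rho}\le\frac{2w_fT(H)^2}{1-2w_fT(H)}.
\]
Since $T(H)\le100n^2$, both bounds are at most $\nu^{-c_1}$ for large $c_0$.
\end{proof}

\subsection{The Multilevel Estimator}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
It suffices to make each single estimate correct with probability $4/5$, and then take medians over $O(\log m)$ independent runs. Fix $e\in S$; if $S$ is empty, omit the statements about $e$. Run \textsc{Shrink}, and write $\Gamma_j$, $M_j$ and $x^j$ for $\Gamma_{H_j}$, $M(H_j)$ and $x_e(H_j)$.

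\emph{The levels are close.} By Lemma~\ref{lem:mart} and the maximal inequality for nonnegative supermartingales, with probability at least $0.97$ we have
\begin{equation}\label{eq:good}
T(H)\le100\,T,\qquad Y_e(H)\le100\,Y_e,\qquad\Phi(H)\le200
\end{equation}
throughout the run. Apply Lemma~\ref{lem:round} and~\eqref{eq:sums} in every round at whose start~\eqref{eq:good} holds. We use the lemma once summed over $c\in V$, and once with $c=e$. By Markov's inequality and a union bound over the at most $J$ rounds, with probability at least $0.9$ both~\eqref{eq:good} and the following bounds hold for all $j$:
\begin{equation}\label{eq:close}
\begin{gathered}
\|\Gamma_j-\Gamma_{j+1}\|_F^2\le O(J)\frac{T^2}{k_j},\qquad\|x^j-x^{j+1}\|^2\le O(J)\frac{TY_e}{k_j},\\
\sum_{e'\in S}(M_j-M_{j+1})_{ee'}^2\le\frac{O(J)}{pk_j}.
\end{gathered}
\end{equation}
Lemma~\ref{lem:round} bounds only the effect of line~\ref{line:soft}. The effect of line~\ref{line:hard} is absorbed by Lemma~\ref{lem:retire}, because the right sides are at least $\nu^{-O(1)}$, while $m$, $U$ and $\|X\|$ are at most $\nu^{O(1)}$.

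Put $\bar N=N_e+TY_e/p$. Since $k_j>p$, the second bound in~\eqref{eq:close} and the triangle inequality give $\|x^j\|^2\le O(J^3)\bar N$ for all $j$.

\emph{The samples.} Condition on the minors. For independent standard Gaussian vectors $g\in\mathbb R^V$ and $h\in\mathbb R^S$, consider
\[
g^\top(\Gamma_j-\Gamma_{j+1})g,\qquad(g^\top x^j)^2-(g^\top x^{j+1})^2,\qquad p\bar Y_e\,h_e\sum_{e'\in S}(M_{j+1}-M_j)_{ee'}h_{e'}.
\]
Their means are $T(H_j)-T(H_{j+1})$, $\|x^j\|^2-\|x^{j+1}\|^2$ and $Y_e(H_j)-Y_e(H_{j+1})$. The first has variance $2\|\Gamma_j-\Gamma_{j+1}\|_F^2$. The other two are products of two Gaussian linear forms, and $\E[(g^\top a)^2(g^\top b)^2]\le3\|a\|^2\|b\|^2$. By~\eqref{eq:close}, the three variances are at most $O(J^6)\,p/k_j$ times $T^2$, $\bar N^2$ and $Y_e^2$, respectively.

The last minor $H$ has at most $2p$ edges. For it we use the samples $g^\top\Gamma_Hg$, $(g^\top x_e(H))^2$ and $(YR^{1/2}g')_e^2$, where $Y$ and $R$ are those of $H$ and $g'\in\mathbb R^{E(H)}$ is standard Gaussian. Their means are $T(H)$, $\|x_e(H)\|^2$ and $Y_e(H)$. Each variance is at most twice the squared mean. So the same variance bounds hold at this level if we set $k_j=p$ there.

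At level $j$, average $s_j=\lceil c_2J^7p/(k_j\eta^2)\rceil$ independent samples, and add the averages over all levels. The means telescope to $T$, $N_e$ and $Y_e$. The variances are $O(\eta^2/c_2)$ times $T^2$, $\bar N^2$ and $Y_e^2$. For a large constant $c_2$, Chebyshev's inequality gives the required accuracy with the required probability.

\emph{Running time.} One sample at level $j$, for all $e\in S$ together, takes $O(1)$ solves in graphs with at most $2k_j$ edges. Indeed, we sample $\Sigma_{H_j}g$ directly and obtain $\Sigma_{H_{j+1}}g$ by adding coordinates. The total time is $\sum_js_j\,\Ot(k_j)=\Ot(m+p\eta^{-2})$.
\end{proof}

\subsection{Approximating $\Cent(e)$}

We first need rough estimates to decide which edges matter.

\begin{lemma}\label{lem:delta}
For every $\theta\in[0,1)$, one can $\eps$-approximate $\Cent^\Delta(e)$ for all edges, with high probability, in $\Ot(m\eps^{-2})$ time.
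\end{lemma}

\begin{proof}
We have $g^\top x_e=w_eb_e^\top L^\dagger g$, so Gaussian sketches give $\eps/2$-approximations of all $N_e$. Lemma~\ref{lem:Y} gives $\eps/2$-approximations of all $Y_e$, and hence of all $D_e$. Now use~\eqref{eq:cent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Put $\eps_0=\eps/12$. Lemma~\ref{lem:few} with $S=\emptyset$ and $p=1$ estimates $T$ to relative error $\eps_0$ in $\Ot(m+\eps^{-2})$ time. This proves the claim about $\mathcal K(G)$.

For each edge $e$ that is not a bridge, let $\delta_e=\min\{1,\Delta_e/T\}$. We claim that $\sum_e\delta_e\le4q$. We have $\sum_eN_e/w_e=\Tr(L^\dagger LL^\dagger)=T$, and
\[
D_e=w_e\bigl(1-(1-\theta)\tau_e\bigr)\ge w_e\max\{\theta,1-\tau_e\}.
\]
So the sum is at most $1/\theta$. Also, fewer than $2n$ edges have $\tau_e>1/2$, and the others contribute at most $2$. So the sum is at most $2n+2$ as well, which proves the claim.

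By Lemmas~\ref{lem:T} and~\ref{lem:delta} at constant accuracy, we get $2$-estimates $\tilde\delta_e\le1$ of all $\delta_e$ in $\Ot(m)$ time. For each $\delta\in\{1,\frac12,\frac14,\dots\}$ with $\delta\ge2\eps_0$, let $S_\delta=\{e:\delta/2<\tilde\delta_e\le\delta\}$. Every edge of $S_\delta$ has $\delta_e>\delta/4$, so $|S_\delta|\le16q/\delta$. Apply Lemma~\ref{lem:few} to $S_\delta$ with
\[
p=\lceil16q/\delta\rceil,\qquad\eta=\eps_0/\delta.
\]
Since $p\eta^{-2}=O(q\delta\eps^{-2})$, these $O(\log(1/\eps))$ calls take $\Ot(m+q\eps^{-2})$ time in total.

For $e\in S_\delta$, substitute the estimates into~\eqref{eq:cent} to get $\hat\Delta_e$. Using $(1-\theta)Y_e\le D_e$ and $\eta\le1/2$, we find
\[
|\hat\Delta_e-\Delta_e|\le\frac{\eta(\Delta_e+T/p)+\eta\Delta_e}{1-\eta}\le4\eta\Delta_e+2\eta T/p.
\]
If $\delta=1$ then $\eta=\eps_0$, and if $\delta<1$ then $\Delta_e\le\delta T$. In both cases $\eta\Delta_e\le\eps_0(T+\Delta_e)$. Also $\eta/p\le\eps_0/16$. So the error is at most $5\eps_0(T+\Delta_e)$.

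An edge in none of the sets $S_\delta$ has $\Delta_e\le2\eps_0T$, and we put $\hat\Delta_e=0$. In all cases $\hat T+\hat\Delta_e$ has relative error at most $6\eps_0=\eps/2$.
\end{proof}

\section{Hardness for Small $\theta$}\label{sec:hard}

When $\theta$ is small, all the edges of a long heavy path can be important at the same time. Each part of the path can then hold a separate problem.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let the input graphs be $H_1,\dots,H_s$, each with vertex set $\{1,\dots,k\}$. Put $n=2sk^2+3sk$, $w=nk^2$ and $t=k^{-2}$. Start with a path whose edges have weight $w$. It consists of $sk^2$ vertices, then $s$ segments of $2k$ vertices each, then another $sk^2$ vertices. Call the vertices of segment $i$, from left to right, $z_1,z_1',\dots,z_k,z_k'$. Add a copy of $H_i$ with all weights equal to $t$. For all $v,a\in\{1,\dots,k\}$, add an edge of weight $1$ from $v$ to $z_a$ if $v$ is adjacent to $a$ in $H_i$, and from $v$ to $z_a'$ otherwise. This defines $G$.

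Fix $i$ and a vertex $a$ that is not isolated in $H_i$, and let $e=z_az_a'$. Let $u$ be the indicator vector of the neighbors of $a$, and let $L_i$ be the unweighted Laplacian of $H_i$. The integer $u^\top L_iu$ is the sum of the degrees of the neighbors of $a$, minus twice the number of triangles at $a$. So it suffices to recover this integer.

\emph{The denominator.} Delete $e$ and contract all other path edges. Let $\sigma$ be the effective conductance between the two resulting path vertices. Vertex $v$ of $H_i$ has $d_v$ unit edges to the left one and $k-d_v$ to the right one, where $d=(a-1)\one+u$. Therefore
\[
\sigma=\min_x\Bigl\{\sum_v\bigl[d_v(1-x_v)^2+(k-d_v)x_v^2\bigr]+t\,x^\top L_ix\Bigr\}=\one^\top d-d^\top(kI+tL_i)^{-1}d.
\]
We have $0<\sigma\le k^2$, since some $v$ has $0<d_v<k$. Each eigenvalue $\mu$ of $L_i$ lies in $[0,k]$, so
\[
0\le\frac1{k+t\mu}-\frac1k+\frac{t\mu}{k^2}\le\frac{t^2\mu}{k^2}.
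\]
Since $d^\top L_id=u^\top L_iu\le k^2/4$, it follows that
\[
u^\top L_iu-\tfrac14\le k^4\bigl(\sigma-\one^\top d+\|d\|^2/k\bigr)\le u^\top L_iu.
\]
Thus it suffices to know $\sigma$ to within $k^{-4}/5$.

Contraction does not increase effective resistance. Conversely, the unit electrical flow in the contracted graph lifts to $G-e$ with at most one unit on each path edge of the segment. Hence $1/\sigma\le1/Y_e\le1/\sigma+2k/w$, and so $0\le\sigma-Y_e\le2k^3/n$.

\emph{The numerator.} The potential $x_e$ drops by $1-Y_e/w$ across $e$, and it sends a current of value $Y_e\le k^2$ through the rest of the graph. Segment $i$ and $H_i$ are joined to the rest of $G$ by two bridges, which carry no current. So $x_e$ is constant on the $\ell$ vertices to their left, and constant on the vertices to their right. The two constants differ by $1\pm O(k^3/w)=1\pm O(k/n)$. The remaining $3k$ entries are within $1$ of both constants, by the maximum principle. Since $x_e\perp\one$,
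\[
N_e=\frac{\ell(n-\ell)}{n}\pm O(k).
\]
Here $\ell$ is known, and $\min\{\ell,n-\ell\}\ge sk^2\ge n/5$. So $N_e=\Theta(n)$, and we know it to relative error $O(k/n)$.

\emph{Recovery.} A vertex of an input graph can send a unit flow evenly over its $k$ unit edges and then along the path. So its resistance to an end of the path is at most $1/k+n/w$. By~\eqref{eq:root}, $T\le s+n^2/w\le2n/k^2$. For $\theta\le1/n$ we have $D_e\le2k^2$, and therefore $\Delta_e=\Omega(n/k^2)=\Omega(T)$.

Let $\eps=ck^{-6}$. Estimate $T$ to relative error $\eps$ by Theorem~\ref{thm:add}, which takes $\Ot(m+k^{12})=\Ot(m)$ time. From an $\eps$-approximation of $\Cent(e)$ we then get $\Delta_e$ to relative error $O(\eps)$. This gives $D_e=(1-\theta)N_e/\Delta_e$ to relative error $O(\eps+k/n)$. Since $\theta w$ is known, we get $Y_e$, and hence $\sigma$, to additive error $O(k^2\eps+k^3/n)$. As $n\ge k^{12}$, this is less than $k^{-4}/5$ for small $c$ and large $k$. The remaining work is $O(k)$ for each pair $(i,a)$.
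\end{proof}

To derive the consequence stated in the introduction, take a graph on $n_0$ vertices and split it into groups of $k/3$ vertices. Every triangle lies in a union of three groups, and there are $s=\Theta((n_0/k)^3)$ such unions. Suppose that the centralities can be approximated for $\theta=1/n$ in time $\Ot(m\eps^{-a}+q^b\poly(1/\eps))$, where $0\le a<1/6$ and $b<1$. Let $k=n_0^\gamma$ for a small constant $\gamma>0$, so that $s\ge k^{10}$ and the first term dominates. Then we detect a triangle in time
\[
\Ot\bigl(sk^{2+6a}\bigr)=\Ot\bigl(n_0^{\,3-\gamma(1-6a)}\bigr).
\]
The reduction does not use fast matrix multiplication. A truly subcubic combinatorial algorithm for triangle detection gives one for Boolean matrix multiplication~\cite{VW18}. None is known; see~\cite{CLW26} for recent progress.

\section{Conclusion and Future Work}\label{sec:conc}

We have shown that the $\theta$-Kirchhoff centralities of all edges, like their effective resistances, can be approximated in $\Ot(m/\eps)$ time in every weighted graph. For constant $\theta$ and polynomially bounded weights, the centralities can be approximated in $\Ot(m+\eps^{-2})$ time. For $\theta\le1/n$, such an additive bound is conditionally impossible for combinatorial algorithms.

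Several questions remain. For small $\theta$, the exponent of $1/\eps$ that multiplies $m$ lies between $1/6$ and $1$, and the lower bound is conditional. For effective resistances the corresponding range is from $1/2$~\cite{DKS23} to $1$. Our estimate of $N_e$ has an additive error $\eps TY_e$, so we do not improve on $\eps^{-2}$ for $\Cent^\Delta$. We have also not treated the vertex centrality of~\cite{LZ18}, where the update has rank greater than one.

\appendix
\section{Accounting for Solver Errors}\label{app}

\subsection{Errors in Sections~\ref{sec:gram} and~\ref{sec:first}}

Here the precision must not depend on the weights. For resistances, Lemma~\ref{lem:solver} and the Cauchy--Schwarz inequality give, for all $a,b\perp\one$,
\begin{equation}\label{eq:err}
|a^\top\tilde x-a^\top L^\dagger b|\le\delta\sqrt{(a^\top L^\dagger a)(b^\top L^\dagger b)}.
\end{equation}
The matrix $Y$ needs an analogous bound.

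\begin{lemma}\label{lem:Yerr}
Given $v\in\mathbb R^E$, one solve with accuracy $\delta/(mn)$ and $O(m\log m)$ further operations give a vector $\hat\jmath$ with $|\hat\jmath_e-(Yv)_e|\le\delta\sqrt{Y_e\cdot v^\top Yv}$ for all $e$.
\end{lemma}

\begin{proof}
Let $j=Yv$, so that $\|j\|_R^2=v^\top Yv$. Take a spanning tree of maximum weight. For each edge $f$ outside it, let $c_f$ be the signed fundamental cycle of $f$. No edge of this cycle has resistance larger than $r_f$, so $\|c_f\|_R^2\le nr_f$.

Subtract a vector $Bx_0$ from $v$ so that the result $v'$ vanishes on the tree. Since $YB=0$, we have $j=W(v'-Bx)$, where $x=L^\dagger B^\top Wv'$. As $c_f^\top B=0$, we get $v'_f=c_f^\top Rj$, and hence $w_fv_f'^2\le n\|j\|_R^2$. Therefore $\|x\|_L^2\le\|v'\|_W^2\le mn\|j\|_R^2$.

Compute $\tilde x$ with the solver, and put $\tilde\jmath=W(v'-B\tilde x)$. Then
\[
\|\tilde\jmath-j\|_R=\|\tilde x-x\|_L\le\frac{\delta}{\sqrt{mn}}\|j\|_R.
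\]
Let $\hat\jmath=\sum_f\tilde\jmath_fc_f$ be the circulation that agrees with $\tilde\jmath$ outside the tree. It can be computed in linear time, and
\[
\|\hat\jmath-j\|_R\le\sum_f|\tilde\jmath_f-j_f|\sqrt{nr_f}\le\sqrt{mn}\,\|\tilde\jmath-j\|_R\le\delta\|j\|_R.
\]
Finally, every circulation $c$ satisfies $c=YRc$, so $|c_e|\le\sqrt{Y_e}\,\|c\|_R$. Apply this to $c=\hat\jmath-j$.
\end{proof}

For both Gram systems, each entry of a product $M^Av$ is thus computed with error at most $\delta\sqrt{M^A_{ee}\cdot v^\top M^Av}\le\delta\sqrt s\,\|v\|$. In \textsc{DiagEst}, every such $v$ is a zero-one vector or a restriction of a Cauchy vector, so its norm is $\poly(m)$ with high probability. Taking $\delta=(\eps/m)^{O(1)}$ changes every computed number by a negligible fraction of $\eps$. This is absorbed by running the sketches with slightly smaller constants.

In the initial Gaussian sketches, an inner product with $g$ has error at most $\delta\|g\|$ times the norm being estimated. In Lemma~\ref{lem:T}, each $L^\dagger_{uu}$ has relative error $\delta$ by~\eqref{eq:err}. The same choice of $\delta$ suffices for both, and each solve takes $\Ot(m)$ time, or $\Ot(m+|\mathcal P|)$ in Theorem~\ref{thm:res}.

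\subsection{Errors in Section~\ref{sec:second}}

Every weight that occurs in \textsc{Shrink} lies in $[e^{-\rho},e^{\rho}]$, where $\rho=2\kappa t_{\max}+\ln U=\Ot(1)$. Hence the nonzero eigenvalues of all Laplacians lie between $\exp(-\Ot(1))$ and $\exp(\Ot(1))$. With high probability all right-hand sides have norm at most $\exp(\Ot(1))$. So, with $\log(1/\delta)=\Ot(1)$, the additive error of every computed number can be made smaller than any prescribed bound of the form $\exp(-\Ot(1))$.

The error targets $\eta T$, $\eta Y_e$ and $\eta TY_e/p$ are all at least $\nu^{-O(1)}$. In Lemma~\ref{lem:delta} we have $N_e\ge\tau_e^2/2\ge(mU)^{-2}/2$. The thresholds $16\Lambda$ and $16\,\Phi(H_j)/k_j$ in Lemma~\ref{lem:round} are at least $\exp(-\Ot(1))$, unless $H_j$ is a single vertex, in which case no solve is needed. These thresholds are twice what exact $2$-estimates would give, so they absorb the errors. Lemma~\ref{lem:mart} is unaffected, because the solver influences only the choice of $Z$, and never the signs or the weights assigned.

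\end{document}
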